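\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\red}{/\!/}
\newcommand{\MS}{M_{\mathbb S}}
\newcommand{\PH}[1]{\mathbf{P}^{#1}(\mathbb H)_{\mathbb S}}
\newcommand{\HH}[1]{\mathbf{H}^{#1}(\mathbb H)_{\mathbb S}}
\newcommand{\PO}{\mathbf{P}^{2}(\mathbb{C}a)_{\mathbb S}}
\newcommand{\HO}{\mathbf{H}^{2}(\mathbb{C}a)_{\mathbb S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
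\newtheorem{lemma}{Lemma}

\begin{document}
\title{Invariant differential operators on unit sphere bundles over quaternion and Cayley spaces and a finite $W$-algebra of type $C_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a projective or hyperbolic space over the quaternions or the octonions. We find a complete presentation and the centre of the algebra of invariant differential operators on the unit sphere bundle over $M$. For the Cayley planes this algebra is the finite $W$-algebra of $\mathfrak{sp}_8$ for a nilpotent element of Jordan type $(4,2,2)$. For the quaternion spaces it is a quadratic extension or a quotient of the same $W$-algebra. For compact $M$ we also find the action of the generators on every multiplicity space. This reduces the quantum two-body problem to explicit finite systems of ordinary differential equations.
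\end{abstract}

Keywords: two-point homogeneous spaces, invariant differential operators, finite $W$-algebras, two-body problem.

Mathematical Subject Classification: 16S32, 17B35, 43A85, 70F05.

\section{Introduction}

Let $M$ be a curved two-point homogeneous Riemannian space and $\MS$ its unit sphere bundle. The identity component of the isometry group is transitive on $\MS$, and its invariant differential operators form a noncommutative algebra $\Diff(\MS)$. The two-body Hamiltonian on $M$ is built from a radial operator and elements of this algebra \cite{Sh2}. One would therefore like to know both the algebra and its action on functions.

Shchepetilov \cite{Sh} studied $\Diff(\MS)$ by generators and relations; see also \cite{Book}. His presentations for the real and complex spaces are complete, and we do not treat those spaces. For the quaternion spaces he gave $11$ generators and $55$ commutators. One further relation, of order $8$, was found only in its leading terms, as is also noted in \cite{Sh3}. For the Cayley planes he gave $10$ operators and $45$ commutators, and left open whether they generate the algebra. The ring of invariants behind this last question belongs to Schwarz's classification of coregular representations \cite{Schwarz}. By Knop's general theorem \cite{Knop}, the centres of all these algebras are polynomial rings.

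Here we identify the algebras in all the quaternion and Cayley cases. Let $W$ be the finite $W$-algebra of $\mathfrak{sp}_8(\CC)$ for the Jordan type $(4,2,2)$. Let $c_j$, $1\leqslant j\leqslant4$, be the central element given by the $j$-th elementary symmetric function of the squares of the Harish-Chandra parameters $\lambda_1,\dots,\lambda_4$. We prove that
\begin{align*}
\Diff(\PO)&\cong W,\\
\Diff(\PH n)&\cong W[P]/(P^2-c_4),\qquad n\geqslant3,\\
\Diff(\PH 2)&\cong W/\bigl((c_1^2-4c_2)^2-64c_4\bigr),
\end{align*}
where $P$ is central. The same holds for the hyperbolic spaces. We present $W$ by seven generators and the short relations (\ref{R1})--(\ref{R4}), and write $c_4$ explicitly in these generators. The relation missing from \cite{Sh} is (\ref{missing}). We also show that each multiplicity space of $L^2(\MS)$, for compact $M$, is an irreducible $\gl_3$-module on which the generators act by explicit expressions of degree at most two.

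Links of this kind are known for classical groups. Olshanski's centralizer construction leads to Yangians and twisted Yangians \cite{Molev}, whose truncations are $W$-algebras of rectangular nilpotent elements \cite{RS,Brown}. Presentations of more general classical $W$-algebras are given in \cite{LPTTW}. These results are not used below. To our knowledge, the isomorphisms above have not been observed before. In particular, in the first one the $W$-algebra is classical while the isometry group is exceptional.

The paper is arranged as follows. Section \ref{ops} constructs the operators common to both families of spaces. Section \ref{abstract} studies the abstract algebra $\cA$ defined by their relations. Section \ref{model} embeds $\cA$ in $U(\gl_3)[x]$, and section \ref{Walg} identifies it with $W$. The quaternion and Cayley spaces are treated in sections \ref{quat} and \ref{cayley}. Section \ref{mult} describes the multiplicity spaces and finishes the case of the quaternion planes. Section \ref{twobody} concerns the two-body problem. One calculation is placed in appendix A.

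\section{Invariant differential operators on $\MS$}\label{ops}

All algebras are complex, and $\{\cdot,\cdot\}$ denotes the anticommutator. For an associative algebra $\cU$ containing a reductive Lie algebra $\kk$, put $\cU\red\kk=(\cU/\cU\kk)^{\kk}$.

If $\MS=G/K_0$, then $\Diff(\MS)=U(\g)\red\kk_0$, and the algebra of symbols is $\CC[\kk_0^\perp]^{K_0}$ \cite{Hel}. In our cases $K_0$ is connected, and a compact space and its hyperbolic dual have the same complexified pair $(\g,\kk_0)$. So we may assume that $M$ is compact.

\subsection{Vector operators}

Let $N=m+2$ and let $u_1,\dots,u_N$ be an orthonormal basis of $\CC^N$. Suppose that $\cU$ contains $\so_N$, with basis $J_{ab}=E_{ab}-E_{ba}$. The indices $i,j,k$ run from $3$ to $N$, and $\so_m$ is spanned by the $J_{ij}$. A dot denotes summation over such an index, and $\equiv$ denotes congruence modulo $\cU\so_m$. The indices $\pm$ refer, by linearity, to $u_\pm=(u_1\pm\ii u_2)/\sqrt2$.

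A \emph{vector} in $\cU$ is a family $Y_1,\dots,Y_N$ such that $[J_{ab},Y_c]=\delta_{bc}Y_a-\delta_{ac}Y_b$. Put $h=J_{+-}$, $e_i=J_{+i}$ and $f_i=J_{i-}$. The elements $e_i,Y_+$ commute with one another, as do $f_i,Y_-$, and
\begin{equation}\label{basic}
\begin{gathered}
{}[e_i,f_j]=\delta_{ij}h+J_{ij},\qquad [e_i,Y_j]=\delta_{ij}Y_+,\qquad [e_i,Y_-]=-Y_i,\\
[f_i,Y_+]=Y_i,\qquad [f_i,Y_j]=-\delta_{ij}Y_-.
\end{gathered}
\end{equation}
Define
\[
Z_+=e\cdot e,\qquad Z_-=f\cdot f,\qquad Z_0=\tfrac12(e\cdot f+f\cdot e)+\tfrac14m(m-2).
\]
The Casimir element of $\so_N$ is $\Omega=-\sum_{a<b}J_{ab}^2\equiv h^2+2Z_0-\frac12m(m-2)$.

\begin{lemma}\label{kin}
For every vector $Y$ the following relations hold in $\cU\red\so_m$:
\begin{gather}
[h,Z_0]=0,\qquad [h,Z_\pm]=\pm2Z_\pm,\qquad [h,Y_\pm]=\pm Y_\pm,\label{R1}\\
[Z_0,Z_\pm]=\mp\{h,Z_\pm\},\qquad [Z_+,Z_-]=4hZ_0,\label{R2}\\
[Z_\pm,Y_\pm]=0,\qquad [Z_\pm,Y_\mp]=-2[Z_0,Y_\pm].\label{R3}
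\end{gather}
\end{lemma}

\begin{proof}
Relations (\ref{R1}) are clear. Relations (\ref{R3}) follow from (\ref{basic}), which gives
\[
T_+:=[Z_0,Y_+]=\tfrac12\sum\{e_i,Y_i\},\qquad T_-:=-[Z_0,Y_-]=\tfrac12\sum\{f_i,Y_i\}.
\]
The first relation in (\ref{R2}) says that $\Omega$ commutes with $Z_\pm$. For the second, use
\begin{equation}\label{Zf}
[Z_+,f_j]=e_j(2h+2-m)+2\sum_ie_iJ_{ij},\qquad \sum_jJ_{ij}f_j\equiv(m-1)f_i.
\end{equation}
Since $e\cdot f-f\cdot e=mh$, we get
\[
[Z_+,Z_-]\equiv(f\cdot e)(2h+2-m)+(e\cdot f)(2h+m-2)=4hZ_0.\qedhere
\]
\end{proof}

\subsection{The quadratic vector}

Put $m=3$, $q_1=4n-4$, $\kk_1=\mathfrak{sp}_{2n-2}$ for $M=\mathbf P^n(\mathbb H)$, $n\geqslant2$. Put $m=7$, $q_1=8$, $\kk_1=0$ for the Cayley plane. The stabilizer of a projective line gives the standard decompositions
\[
\g=\so_N\oplus\kk_1\oplus S,\qquad \kk_0=\so_m\oplus\kk_1,\qquad [S,S]\subset\so_N\oplus\kk_1.
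\]
Here $S$ is $\CC^4\otimes\CC^{2n-2}$ or the spinor module of $\so_9$, and $\dim S=2q_1$. Normalize the invariant form on $\g$ by $(h,h)=1$.

There are symmetric operators $\gamma_a$ on $S$, commuting with $\kk_1$, such that $\{\gamma_a,\gamma_b\}=2\delta_{ab}$ and $\ad J_{ab}=\frac12\gamma_a\gamma_b$ for $a\ne b$. For $N=5$ we choose their common sign so that $\gamma_1\cdots\gamma_5=1$. For $\omega\in\bigwedge\CC^N$ let $\gamma(\omega)$ be the corresponding antisymmetrized product.

Take $\cU=U(\g)\red\kk_1$, so that $\Diff(\MS)=\cU\red\so_m$. With an orthonormal basis $s_\nu$ of $S$, put
\[
R=\sum s_\nu^2,\qquad \bar Y(\omega)=\sum(\gamma(\omega)s_\nu)s_\nu,\qquad \bar Y_a=\bar Y(u_a).
\]
The family $\bar Y_a$ is a vector.

\begin{lemma}\label{dyn}
Let $\varkappa=\frac14q_1(q_1+2m-2)$. In $\cU$ we have
\begin{equation}\label{YY}
[\bar Y_a,\bar Y_b]=(2R+\varkappa)J_{ab}+2\sum_{c<d}\bar Y(u_a\wedge u_b\wedge u_c\wedge u_d)J_{cd}.
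\end{equation}
\end{lemma}

\begin{proof}
Let $a\neq b$. At the point $X=s-\sum_{c<d}j_{cd}J_{cd}$, $s\in S$, the symbols of $J_{cd}$ and $\bar Y_a$ are $j_{cd}$ and $(\gamma_as,s)$. The symbol of the commutator is
\[
4(X,[\gamma_as,\gamma_bs])=-2\sum_{c<d}j_{cd}(\gamma_b\gamma_c\gamma_d\gamma_as,s).
\]
If $\{c,d\}$ and $\{a,b\}$ have exactly one common element, the operator in this sum is skew and the term vanishes. The other terms give the symbol of the right side of (\ref{YY}).

Both sides of (\ref{YY}) change sign under formal transposition, which acts on symbols of degree $r$ by $(-1)^r$. Hence their difference has order at most one. By $\so_N$-covariance it is a constant multiple of $J_{ab}$. Thus (\ref{YY}) holds with some constant $\varkappa$.

To find this constant, grade $\g$ by $\ad h$. The eigenvalues $\frac12$ and $1$ have multiplicities $q_1$ and $m$. Put $2\rho_0=\frac12q_1+m$. Consider the generalized Verma module generated by a vector $v$ with $hv=tv$, killed by $\kk_0$ and by the positive part of $\g$. The Casimir element of $\g$ acts by $t(t+2\rho_0)$, and $Rv=\frac12q_1tv$.

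The vector $v'=\bar Y_-v$ is $\kk_0$-invariant of weight $t-1$. By Schur's lemma, $e_iv'=0$ and $sv'=\theta(\gamma_-s)v$ for all $s\in S$ of weight $\frac12$, with a scalar $\theta$. Applying the Casimir element to $v'$ gives
\[
t(t+2\rho_0)=(t-1)(t-1+2\rho_0)+2\theta.
\]
So $\theta=0$ for $t=\frac12-\rho_0\neq0$. For this $t$ we have $0=[\bar Y_+,\bar Y_-]v=t(q_1t+\varkappa)v$, which gives the stated value.
\end{proof}

The element $R+\Omega$ is the image of the Casimir element of $\g$. Hence
\[
C=2(R+\Omega)+\varkappa+m(m-2)+3
\]
is central. For $Y=\bar Y$, Lemma \ref{dyn} gives the following relation in $\Diff(\MS)$:
\begin{equation}\label{R4}
[Y_+,Y_-]=h\,\Xi,\qquad\text{where }\ \Xi=C-2h^2-4Z_0-3\ \text{ and $C$ is central.}
\end{equation}
Relations (\ref{R1})--(\ref{R3}) and (\ref{R4}) do not depend on $M$.

\section{The algebra $\cA$}\label{abstract}

Let $\cA$ be the algebra with generators $h,Z_0,Z_\pm,Y_\pm,C$ and relations (\ref{R1})--(\ref{R3}), (\ref{R4}). We have constructed a homomorphism $\cA\to\Diff(\MS)$. In $\cA$ put
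\[
T_\pm=\pm[Z_0,Y_\pm],\qquad B=[T_-,Y_+].
\]
Filter $\cA$ by words in these ten elements, giving degree $1$ to $h$, degree $2$ to $Z_0,Z_\pm,Y_\pm,C$, degree $3$ to $T_\pm$ and degree $4$ to $B$.

\begin{proposition}\label{pbw}
The algebra $\gr\cA$ is commutative.
\end{proposition}

\begin{proof}
Call a pair of the ten elements good if its commutator has degree less than the sum of their degrees. If $a$ forms a good pair with each letter of a word of degree $r$, then its commutator with the word has degree less than $r+\deg a$. Pairs containing $h$ or $C$ are good, and so are pairs of types $(Z,Z)$, $(Z,Y)$, $(Y,Y)$.

By (\ref{R3}) and the Jacobi identity,
\begin{gather*}
[Z_\pm,T_\pm]=\pm[[Z_\pm,Z_0],Y_\pm],\qquad [Z_\mp,T_\pm]=\mp\tfrac12[[Z_\mp,Z_\pm],Y_\mp],\\
[Z_0,T_\pm]=\mp\tfrac12[[Z_0,Z_\pm],Y_\mp]+\tfrac12[Z_\pm,T_\mp].
\end{gather*}
So every $[Z,T]$ is a combination of words of degree at most $4$ not containing $B$. Applying $\ad Z_+$, $\ad Z_-$ and $\ad Z_0$ to (\ref{R4}), we get
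\[
[Y_+,T_+]=Z_+\Xi,\qquad [T_-,Y_-]=Z_-\Xi,\qquad [Y_-,T_+]=B.
\]
So the pairs $(Y,T)$ are good. Applying $\ad Z_-$ to the first of these equalities gives
\[
2[T_-,T_+]=[Z_-,Z_+\Xi]-[Y_+,[Z_-,T_+]].
\]
Thus all pairs not containing $B$ are good.

Now expand $[Z,B]$ and $[Y_-,B]$ by the Jacobi identity using $B=[T_-,Y_+]$, and expand $[Y_+,B]$ using $B=[Y_-,T_+]$. The inner commutators do not contain $B$, so these pairs are good. Finally, $\pm[T_\pm,B]=[Z_0,[Y_\pm,B]]-[Y_\pm,[Z_0,B]]$ has degree at most $6$.
\end{proof}

We shall need one element $\Delta\in\cA$ of degree $8$. Put
\[
t_\pm=T_\pm\mp\tfrac32Y_\pm,\qquad \Theta=Z_0-\tfrac32h-\tfrac34,\qquad \Theta_\pm=Z_0\pm\tfrac12h+\tfrac14,
\]
and define
\begin{equation}\label{Delta}
\begin{aligned}
\Gamma&=\Theta_-\Theta-Z_-Z_+,\qquad Q=B+(Z_0-\tfrac34)\Xi+\Gamma,\\
\Phi&=t_-\bigl((t_--Y_-)Z_++Y_+\Theta-\Theta_+t_+\bigr)+t_+\bigl(Z_-t_+-(t_--2Y_-)\Theta\bigr),\\
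\Delta&=Q\Gamma+\Phi.
\end{aligned}
\end{equation}

This element comes from the case $N=5$. There $U(\so_5)$ contains the vector $w_a=\frac18\sum\varepsilon_{abcde}J_{bc}J_{de}$, and $w_\pm\equiv0$. For every vector $Y$,
\begin{equation}\label{wY}
[w_a,Y_b]=-\tfrac12\sum\varepsilon_{abcde}J_{cd}Y_e.
\end{equation}

\begin{lemma}\label{gram}
Let $N=5$, let $Y$ be a vector in $\cU$, and put $P=\sum_aw_aY_a$.

(a) In $\cU\red\so_3$ we have $P^2=(Y\cdot Y)\Gamma+\Phi$.

(b) Suppose that, for a central element $C$,
\begin{equation}\label{star}
[Y_a,Y_b]=(C-2\Omega-6)J_{ab}+[w_a,w_b].
\end{equation}
Then (\ref{R4}) holds in $\cU\red\so_3$, and there $Y\cdot Y=Q$ and $P^2=\Delta$.
\end{lemma}

The proof is in appendix A.

\section{The model for the algebra $\cA$}\label{model}

Add an index $0$, so that $\so_N\subset\so_{N+1}$. First let $N=5$ and $\cU=U(\so_6)[x]$, where $x$ is a central variable of degree one. Put
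\[
\pi_a=\ii J_{a0},\qquad \eta_a=\tfrac12[\Omega,\pi_a]=\tfrac12\sum_b\{J_{ab},\pi_b\},\qquad Y_a=\eta_a+x\pi_a.
\]
This vector is modelled on the Runge--Lenz vector on a sphere \cite{Higgs}. Let $\Omega'=\Omega+\sum\pi_a^2$ be the Casimir element of $\so_6$, and put $C=x^2+\Omega'+5$.

\begin{proposition}\label{psi}
These elements satisfy (\ref{star}). The resulting homomorphism $\psi:\cA\to(U(\so_6)\red\so_3)[x]$ is injective, and $\gr\cA$ is the polynomial algebra on its ten generators.
\end{proposition}

\begin{proof}
We have $[\pi_a,\pi_b]=J_{ab}$. Applying $\ad\Omega$ gives $[\eta_a,\pi_b]+[\pi_a,\eta_b]=0$. Therefore $[Y_a,Y_b]=[\eta_a,\eta_b]+x^2J_{ab}$.

By the Leibniz rule, the symbol of $[\eta_a,\eta_b]$ is $(\sum\pi_c^2)J_{ab}-(J^3)_{ab}$. A skew $5\times5$ matrix satisfies
\[
(J^3)_{ab}=\Omega J_{ab}+\tfrac12\sum\varepsilon_{abcde}J_{cd}w_e,
\]
as one checks on block diagonal matrices. The transposition argument of Lemma \ref{dyn} now gives $[\eta_a,\eta_b]=(\Omega'-2\Omega+c)J_{ab}+[w_a,w_b]$ with a constant $c$. On $\CC^6$ we have $w_a=0$, $\eta_a=2\ii(E_{a0}+E_{0a})$ and $(\Omega'-2\Omega)J_{ab}=-3J_{ab}$. Hence $c=-1$, which proves (\ref{star}).

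The map of symbols $(J,\pi,x)\mapsto(J,Y,C)$ is dominant, because its differential is invertible at $\pi=0$ for generic $x$. The symbols of $Z_0,Z_\pm,T_\pm,Q$ are the six scalar products of the three-dimensional vectors $(e_i),(f_i),(Y_i)$. Together with $h,Y_\pm,C$ they are therefore algebraically independent. Since $Q$ can replace $B$ as a generator, Proposition \ref{pbw} gives the remaining claims.
\end{proof}

Now let $p,q,r\in\{0,1,2\}$, let $X_{pq}$ be the standard basis of $\gl_3$, and put
\[
L_{pq}=X_{pq}-X_{qp},\qquad H_{pq}=\tfrac12\sum_r\{X_{rp},X_{rq}\}-\tfrac14\delta_{pq}.
\]
For $m\geqslant3$ let $V'_\mu$ be the irreducible $\SO(m+3)$-module of highest weight $\mu=(\mu_1,\mu_2,\mu_3,0,\dots)$, where $\mu_3$ may be negative if $m=3$. Let $F_\mu$ be the irreducible $\gl_3$-module of highest weight
\[
(\mu_1,\mu_2,|\mu_3|)+\tfrac{m-1}2(1,1,1).
\]

\begin{lemma}\label{stiefel}
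There is an isomorphism $(V'_\mu)^{\SO(m)}\cong F_\mu$ under which $J_{pq}$ becomes $L_{pq}$, and $-\frac12\sum_i\{J_{ip},J_{iq}\}+\frac14m(m-2)\delta_{pq}$ becomes $H_{pq}$.
\end{lemma}

\begin{proof}
We use the theory of Stiefel harmonics \cite{Gelbart,KV}. Consider the polynomials in $g_0,g_1,g_2\in\CC^{m+3}$ killed by all the operators $(\partial_p,\partial_q)$. They form the sum, over partitions with at most three parts, of the tensor products of the corresponding irreducible modules of $\mathrm O(m+3)$ and $\mathrm{GL}_3$. Restriction to orthonormal triples maps this space isomorphically onto the polynomial functions on $\SO(m+3)/\SO(m)$.

Here $\gl_3$ acts by $\mathsf E_{pq}=(g_p,\partial_q)$. In terms of the columns of an orthogonal matrix, $J_{ab}$ acts on functions by $(g_a,\partial_b)-(g_b,\partial_a)$. Since $\sum_ig_ig_i^T=1-\sum_rg_rg_r^T$, on functions of $g_0,g_1,g_2$ we have
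\[
\sum_iJ_{ip}J_{iq}=(\partial_p,\partial_q)-\sum_r\mathsf E_{rp}\mathsf E_{rq}-(m-1)\mathsf E_{pq}.
\]
The first term vanishes on our polynomials. It remains to substitute $\mathsf E_{pq}=X_{pq}-\frac{m-1}2\delta_{pq}$ and symmetrize in $p,q$.
\end{proof}

\begin{proposition}\label{phi}
There is an injective homomorphism $\varphi:\cA\to U(\gl_3)[x]$ given by
\begin{equation}\label{miura}
\begin{gathered}
h\mapsto L_{+-},\quad Z_0\mapsto H_{+-},\quad Z_\pm\mapsto-H_{\pm\pm},\quad C\mapsto x^2+\sum X_{pq}X_{qp}+2,\\
Y_a\mapsto\ii\Bigl(H_{a0}+\tfrac12\sum_{b=1}^2\{L_{ab},L_{b0}\}+xL_{a0}\Bigr),\qquad a=\pm.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{stiefel} with $m=3$, these formulas describe the action of $\psi(\cA)$ on $(V'_\mu)^{\SO(3)}\cong F_\mu$. The highest weights of the $F_\mu$ are Zariski dense, so these modules separate the elements of $U(\gl_3)$. Hence the relations hold in $U(\gl_3)[x]$. By the Peter--Weyl theorem the same spaces separate the elements of $U(\so_6)\red\so_3$. Hence $\ker\varphi=\ker\psi=0$.
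\end{proof}

\section{The finite $W$-algebra}\label{Walg}

Realize $\mathfrak{sp}_8$ in the Weyl algebra of the variables $z_\alpha$, $\alpha\in\{*,0,1,2\}$, as the span of
\[
A_{\alpha\beta}=z_\alpha z_\beta,\qquad G_{\alpha\beta}=z_\alpha\partial_\beta+\tfrac12\delta_{\alpha\beta},\qquad A'_{\alpha\beta}=\partial_\alpha\partial_\beta.
\]
Give weight $-3$ to $z_*$ and weight $-1$ to each $z_p$. This is the Dynkin grading for the Jordan type $(4,2,2)$. Its negative part $\mathfrak n$ is generated by the $A_{pq}$ and the $G_{*p}$. A nilpotent element of this type corresponds to the character
\[
\chi(A_{pq})=\delta_{pq},\qquad \chi(G_{*p})=\delta_{p0}
\]
of $\mathfrak n$. Let $I_\chi\subset U(\mathfrak{sp}_8)$ be the left ideal generated by all $y-\chi(y)$, $y\in\mathfrak n$. By definition, $W=(U(\mathfrak{sp}_8)/I_\chi)^{\mathfrak n}$. We use three known facts.

\begin{enumerate}
\item Give degree $j+1$ to the elements of $\mathfrak{sp}_8$ of weight $2j$. Then $\gr W$ is the algebra of functions on the Slodowy slice. It is polynomial, with one generator of degree $j+1$ for each $(2j+1)$-dimensional $\mathfrak{sl}_2$-summand of $\mathfrak{sp}_8$ \cite{Premet,GG}. In our case $\mathfrak{sp}_8=S^2(\CC^4\oplus\CC^2\oplus\CC^2)$, so the degrees are $1,2,2,2,2,2,2,3,3,4$.

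\item Let $\cZ=\CC[c_1,\dots,c_4]$ be the centre of $U(\mathfrak{sp}_8)$. The symbols of the $c_j$, of degrees $2j$, form a regular sequence in $\gr W$. They define the intersection of the slice with the nilpotent cone, which is reduced and irreducible and has a dense symplectic leaf \cite{Premet}. In particular $W$ is free over $\cZ$, with a basis containing $1$.

\item Write an element of $W$ as a polynomial in elements of nonnegative weight, and replace those of positive weight by zero. The resulting \emph{Miura map} $W\to U(\gl_3\oplus\gl_1)$ is an injective homomorphism \cite{Lynch,Genra}.
\end{enumerate}

Identify the target of the Miura map with $U(\gl_3)[x]$ by
\[
X_{pq}=G_{pq}+2\delta_{pq},\qquad x=-G_{**}-4.
\]
Since $\rho=(4,3,2,1)$ for $\mathfrak{sp}_8$, the image of $\cZ$ acts on the $\gl_3$-module of highest weight $\nu$ with Harish-Chandra parameter
\begin{equation}\label{HC}
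\lambda=(x,\ \nu_1+1,\ \nu_2,\ \nu_3-1).
\end{equation}

\begin{theorem}\label{AW}
There is a filtered isomorphism $\cA\cong W$ under which $\varphi$ is the Miura map, $C=c_1$ and $\Delta=c_4$. For every reduced finitely generated commutative $\cZ$-algebra $\cZ'$, the centre of $W\otimes_\cZ\cZ'$ is $\cZ'$.
\end{theorem}

\begin{proof}
Put $\tilde H_{pq}=H_{pq}-A'_{pq}$. We claim that for $a,b\in\{1,2\}$ the elements
\begin{equation}\label{lifts}
L_{12},\qquad \tilde H_{ab},\qquad \tilde H_{a0}+\tfrac12\sum_{c=1}^2\{L_{ac},L_{c0}\}+xL_{a0}+G_{a*}
\end{equation}
belong to $W$. All commutators below are taken modulo $I_\chi$.

First consider commutators with $A_{pq}$. The elements $L_{rr'}$, $x$ and $G_{a*}$ normalize the span of the $A_{pq}-\delta_{pq}$. Further,
\[
\Bigl[\sum_rX_{r1}^2,A_{pq}\Bigr]=2\delta_{1p}X_{q1}+2\delta_{1q}X_{p1}-8\delta_{1p}\delta_{1q}=[A'_{11},A_{pq}].
\]
So $[\tilde H_{11},A_{pq}]=0$, and by $\mathrm O(3)$-covariance the same holds for every $\tilde H_{rr'}$.

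Next consider commutators with $G_{*q}$. We have $[G_{*q},L_{12}]=0$ and
\[
\Bigl[G_{*q},\sum_rX_{rp}X_{rp'}\Bigr]=\delta_{p0}X_{qp'}+\delta_{p'0}(X_{qp}+\delta_{qp}).
\]
Hence $[G_{*q},\tilde H_{ab}]=0$. The commutators of $G_{*q}$ with the four summands of the last element in (\ref{lifts}) are
\begin{gather*}
X_{qa}+\tfrac12\delta_{qa},\qquad (1-\delta_{q0})L_{aq}+\tfrac12\delta_{qa},\\
\delta_{q0}L_{a0}+(x+1)\delta_{qa},\qquad -X_{aq}-(x+2)\delta_{qa}.
\end{gather*}
Their sum is zero, which proves the claim.

The Miura images of the elements (\ref{lifts}) and of $c_1$ span the same space as the right sides of (\ref{miura}). So $\varphi$ lifts to an injective homomorphism $\cA\to W$. It preserves the filtrations, because $\gr W$ is commutative. By Proposition \ref{psi} and fact 1, the filtered pieces of the two algebras have equal dimensions. Hence it is an isomorphism.

In the model of Proposition \ref{psi} we have $\sum w_a\eta_a=\frac12[\Omega,\sum w_a\pi_a]=0$. Therefore $P=\ii x\sum w_aJ_{a0}$. The last sum is the Pfaffian central element of $U(\so_6)$, so $P$ acts on $V'_\mu$ by $\pm x(\mu_1+2)(\mu_2+1)\mu_3$. By Lemma \ref{gram} and (\ref{HC}), the elements $\Delta$ and $c_4$ act equally on all $F_\mu$. Thus $\Delta=c_4$.

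By fact 2, the quotient of $W$ by a maximal ideal of $\cZ$ has an associated graded algebra with Poisson centre $\CC$. So its centre is $\CC$. Expand a central element of $W\otimes_\cZ\cZ'$ in a $\cZ$-basis of $W$ containing $1$. The coefficients of the other basis elements vanish at every maximal ideal of $\cZ'$, and hence are zero.
\end{proof}

From now on we identify $\cA$ with $W$.

\section{Algebras $\Diff(\PH n)$ and $\Diff(\HH n)$}\label{quat}

Here $N=5$. In $\cU=U(\g)\red\kk_1$ put $Y_a=\bar Y_a+w_a$ and $P=\sum w_aY_a$. By (\ref{wY}), the last term of (\ref{YY}) cancels against $[w_a,\bar Y_b]+[\bar Y_a,w_b]$. So $Y$ satisfies (\ref{star}). Since $Y_\pm\equiv\bar Y_\pm$, it defines the same homomorphism $W\to\Diff(\MS)$ as $\bar Y$. By Lemma \ref{gram} and Theorem \ref{AW}, $P^2=c_4$.

\begin{theorem}\label{Hn}
For $n\geqslant3$ both algebras are isomorphic to $W[P]/(P^2-c_4)$. Thus they are defined by (\ref{R1})--(\ref{R3}), (\ref{R4}), the centrality of $P$ and the relation $P^2=\Delta$. They do not depend on $n$, and their centre is $\CC[c_1,c_2,c_3,P]$.

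For $n=2$ the homomorphism $W\to\Diff(\MS)$ is surjective. The associated graded homomorphism is also surjective, and its kernel is generated by one element of degree $8$.
\end{theorem}

\begin{proof}
We use the fundamental theorems of invariant theory \cite{GW}. The $\kk_1$-invariant polynomials on $S=\CC^4\otimes\CC^{2n-2}$ are generated by six quadratic forms, namely the symbols of $R$ and $\bar Y_a$. They are independent for $n\geqslant3$. We may replace them by $C$ and $Y_a$.

It remains to take the $\SO(3)$-invariants of the three vectors $(e_i)$, $(f_i)$, $(Y_i)$. These form a free module over the polynomial ring of scalar products, with a basis consisting of $1$ and the determinant. The scalar products are the symbols of $Z_0,Z_\pm,T_\pm,Q$. The determinant is a nonzero multiple of the symbol of $P$. Hence $\Diff(\MS)=W\oplus WP$ for $n\geqslant3$.

For $a\in W$ we have $\{P,[P,a]\}=[c_4,a]=0$. The symbols form a commutative domain, so $[P,a]=0$. The centre is given by Theorem \ref{AW}.

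For $n=2$ the six forms satisfy a single relation, the vanishing of their Pfaffian. It is nondegenerate and $\so_5$-invariant, so it reads $\sum\bar Y_a^2=\mathrm{const}\cdot R^2$. On symbols this becomes
\[
2P=Q+2Y_+Y_-+\Gamma-\mathrm{const}\cdot R^2 .
\]
This eliminates $P$ and leaves the one relation $P^2=\Delta$, of degree $8$.
\end{proof}

To compare with \cite{Sh}, take for $J_{12}$, $J_{1i}$, $J_{2i}$ the elements denoted there by $\Lambda$, $e_{2\lambda,i-2}$, $f_{2\lambda,i-2}$. The eigenspaces of $\gamma_1$ are then $\mathfrak p_\lambda$ and $\kk_\lambda$. Up to a common sign of $Y_+$ and $Y_-$, in both families of spaces
\begin{equation}\label{dict}
\begin{gathered}
h=-\ii D_0,\qquad Y_\pm=\tfrac1{\sqrt2}(D_1-D_2\pm2\ii D_3),\qquad \Xi=\varkappa-2(D_1+D_2),\\
Z_\pm=\tfrac12(D_4-D_5)\pm\ii D_6,\qquad Z_0=\tfrac14m(m-2)-\tfrac12(D_4+D_5).
\end{gathered}
\end{equation}
In the quaternion case also $T_\pm=\pm\sqrt2(D_7\pm\ii D_8)$, up to the same sign, and $\bar Y\cdot\bar Y=4D_9$, $\sum w_a\bar Y_a=\pm2D_{10}$. The common sign does not affect $\Phi$. Lemma \ref{gram}(a), applied to $\bar Y$, gives the relation of order $8$ from \cite{Sh} with all its lower terms:
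\begin{equation}\label{missing}
D_{10}^2=D_9\Gamma+\tfrac14\Phi.
\end{equation}

\section{Algebras $\Diff(\PO)$ and $\Diff(\HO)$}\label{cayley}

\begin{theorem}\label{Ca}
Both algebras are isomorphic to $W$. Thus they are generated by operators of order at most two, with defining relations (\ref{R1})--(\ref{R3}), (\ref{R4}). Their centre is $\CC[c_1,c_2,c_3,c_4]$.
\end{theorem}

\begin{proof}
We must show that the symbols of the ten generators freely generate $\CC[\kk_0^\perp]^{\Spin(7)}$. We give a direct argument; compare \cite{Schwarz}.

A point of $\kk_0^\perp$ is given by $h\in\CC$, $e,f\in\CC^7$ and $s\in S$. Consider the six forms $(\gamma(\omega)s,s)$ with
\begin{equation}\label{six}
\omega=1,\quad u_+,\quad u_-,\quad e,\quad f,\quad u_+\wedge u_-\wedge e\wedge f.
\end{equation}
The first five are the symbols of $R,Y_+,Y_-,T_+,T_-$. Denote the last by $I$. We have $[f\cdot Y,Y_+]=Y\cdot Y-\sum f_j[Y_+,Y_j]$. So by (\ref{YY}) the symbol of $B$ is $Y\cdot Y-2RZ_0\pm2I$. The form $Y\cdot Y+2Y_+Y_-$ on $S$ is $\Spin(9)$-invariant, hence a multiple of $R^2$. It therefore suffices to show that the invariants of $(e,f,s)$ are freely generated by $Z_0,Z_\pm$ and these six forms.

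Let $E$ be the span of $u_+,u_-,e,f$. Suppose that $\dim E=4$ and that the scalar product on $E$ has rank at least $3$. We claim that $S$ is then the regular module of the Clifford algebra $\mathrm{Cl}(E)$.

For rank $4$ this is clear, since $\mathrm{Cl}(E)=\mathrm{Mat}_4(\CC)$ and $\dim S=16$. For rank $3$, write $E=E_3\oplus\CC z$ with $z$ in the radical. Choose an isotropic $z'\perp E_3$ with $(z,z')\ne0$. Then $S=S'\oplus\gamma(z)S'$, where $S'=\ker\gamma(z')$. For a unit vector $u$ orthogonal to $E_3,z,z'$, the eight-dimensional space $S'$ is a module over $\mathrm{Cl}(E_3\oplus\CC u)=\mathrm{Mat}_4(\CC)$. So it is the regular $\mathrm{Cl}(E_3)$-module, and the claim follows.

Consequently the six gradients $2\gamma(\omega)s$ are linearly independent for some $s$. So for such $e,f$ the six forms are algebraically independent functions of $s$.

Put $d=Z_0^2-Z_+Z_-$. If $d\neq0$, the stabilizer of $(e,f)$ is $\Spin_5(\CC)=\Sp_4(\CC)$, and $S$ is the sum of four standard modules. Its invariants are freely generated by six quadratic forms, and hence by ours. So every invariant of $(e,f,s)$ is uniquely a polynomial in the six forms. The coefficients are invariant regular functions on the set $d\ne0$, that is, elements of $\CC[Z_0,Z_\pm,d^{-1}]$.

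Suppose that some coefficient has a pole. Multiply by the least power of $d$ that clears the denominators, and restrict to a generic pair $(e,f)$ with $d=0$. We obtain a nontrivial relation between the six forms in the case of rank $3$, which is impossible.
\end{proof}

\section{Action on multiplicity spaces}\label{mult}

Let $V_\Lambda$ be the irreducible $G$-module of highest weight $\Lambda$. Then $L^2(\MS)=\bigoplus V_\Lambda^*\otimes V_\Lambda^{K_0}$, and $\Diff(\MS)$ acts irreducibly on each nonzero space $V_\Lambda^{K_0}$.

For $G=F_4$ write $\Lambda=\sum a_j\omega_j$, where the fundamental modules have dimensions $52$, $1274$, $273$, $26$ in this order. Put
\[
\mu=(a_1+a_2+a_3+a_4,\ a_1+a_2+a_3,\ a_1+a_2),\qquad x=a_1+3a_2+2a_3+a_4+7.
\]
For $G=\Sp(n+1)$ let $\Lambda$ be a partition with at most four parts and with even sum $|\Lambda|$. Put
\begin{gather*}
\mu=\tfrac12(\Lambda_1+\Lambda_2-\Lambda_3-\Lambda_4,\ \Lambda_1-\Lambda_2+\Lambda_3-\Lambda_4,\ \Lambda_1-\Lambda_2-\Lambda_3+\Lambda_4),\\
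x=\tfrac12|\Lambda|+2n-1.
\end{gather*}
In both cases put $\lambda=\bigl(x,\ \mu_1+\frac{m+1}2,\ \mu_2+\frac{m-1}2,\ \mu_3+\frac{m-3}2\bigr)$.

\begin{theorem}\label{spec}
The space $V_\Lambda^{K_0}$ is nonzero exactly for the weights listed above. As a $W$-module it is isomorphic to $F_\mu$, with the action (\ref{miura}) and the given value of $x$. In particular $c_j$ acts by the $j$-th elementary symmetric function of $\lambda_1^2,\dots,\lambda_4^2$. In the quaternion case $P$ acts by $\pm\lambda_1\lambda_2\lambda_3\lambda_4$, with a sign independent of $\Lambda$.
\end{theorem}

\begin{proof}
\emph{Step 1: branching.} Only the $\so_N$-modules with integer highest weights $(k_1,k_2,0,\dots)$ have $\so_m$-fixed vectors. We check that such a module occurs in $V_\Lambda^{\kk_1}$ exactly when
\begin{equation}\label{box}
\mu_1\geqslant k_1\geqslant\mu_2\geqslant k_2\geqslant|\mu_3|,
\end{equation}
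and then once.

In the symplectic case, Zhelobenko's rule \cite{Zh} says that the multiplicity space of $V_{\Lambda'}$ in the restriction from $\Sp(l)$ to $\Sp(l-1)$ has as its $\Sp(1)$-character the skew Schur function $s_{\Lambda/\Lambda'}(t,t^{-1})$. Applying it twice, we find that $V_\Lambda^{\kk_1}$ has character $s_\Lambda(t_1,t_1^{-1},t_2,t_2^{-1})$. So it is zero if $\Lambda$ has more than four parts. Otherwise it is the restriction to $\so_5$ of the module of $\mathfrak{sl}_4=\so_6$ with highest weight $\mu$. This gives the parity condition and (\ref{box}).

For $F_4$ these multiplicities are at most one \cite[Theorem 6.1]{HvP}. We recall how the spectrum follows; compare \cite{PvP}. Consider regular functions on the complex group that are highest vectors of weight $\Lambda$ on the left and of $\so_9$-weight $(k_1,k_2,0,0)$ on the right. The ring of regular functions is factorial, and prime factors of such a function are of the same kind. By multiplicity one, the weights $(\Lambda;k_1,k_2)$ of distinct primes are linearly independent. So there are at most six primes. The restrictions
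\begin{gather*}
26=1+9+16,\qquad 52=36+16,\qquad 273=9+36+16+84+128,\\
1274=36+84+128+432+594
\end{gather*}
supply six, of weights
\[
(\omega_4;0,0),\ (\omega_4;1,0),\ (\omega_1;1,1),\ (\omega_3;1,0),\ (\omega_3;1,1),\ (\omega_2;1,1).
\]
Their sums are exactly the solutions of (\ref{box}).

\emph{Step 2: restriction to a subalgebra.} Let $\mathcal B\subset W$ be generated by $h,Z_0,Z_\pm,C$. The element $C$ acts on $V_\Lambda$ by
\[
2(\Lambda,\Lambda+2\rho)+\varkappa+m(m-2)+3=\sum\lambda_j^2.
\]
Indeed, $\Lambda+\rho\mapsto\lambda$ is a linear map that doubles squared lengths; for $\Sp(n+1)$ we use the first four coordinates, adding a zero if $n=2$. At $\Lambda=0$ both sides equal $78$ for $F_4$ and $4n^2-4n+6$ for $\Sp(n+1)$.

Condition (\ref{box}) also governs the restriction of $V'_\mu$ to $\so_N$. By Lemma \ref{stiefel}, the spaces $V:=V_\Lambda^{K_0}$ and $F_\mu$ are therefore isomorphic as $\mathcal B$-modules. By Theorems \ref{Hn} and \ref{Ca}, $V$ is a simple $W$-module.

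\emph{Step 3: the element $c_2$.} It has degree $4$ and commutes with $h$. The basis of ordered monomials shows that
\[
c_2=b+\beta Y_-Y_++\beta'B,\qquad b\in\mathcal B,\quad\beta,\beta'\in\CC.
\]
Now $B$ is a commutator, and $Y_-Y_+=h^2\Xi-[hY_+,Y_-]$. So $c_2$ has the same trace on $V$ and on $F_\mu$. It is scalar on both, and hence has the same value.

We claim that $\beta'\ne0$. Otherwise $0=[Z_+,c_2]=[Z_+,b]-2\beta T_+Y_+$, so $\beta=0$. Then $c_2=\sum b_lC^l$, where the $b_l$ are polynomials in $h,Z_0,Z_\pm$. By (\ref{HC}), $\varphi(C)=x^2+\sigma_1$ and $\varphi(c_2)=x^2\sigma_1+\sigma_2$, where $\sigma_1=\sum X_{pq}X_{qp}+2$ and $\sigma_2\in U(\gl_3)$. Comparing powers of $x$ gives $\varphi(b_1)=\sigma_1$. This is impossible: $\varphi(b_1)$ lies in the enveloping algebra of the subalgebra spanned by the $X_{p1}$ and $X_{p2}$, while the symbol of $\sigma_1$ contains $X_{00}^2$. Thus $c_2$ can replace $B$ among the ten generators.

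\emph{Step 4: highest vectors.} The element $L_{+-}\in\gl_3$ has eigenvalues $1,0,-1$. So the eigenspace of $h$ in $F_\mu$ with the largest eigenvalue is a line. By Step 2 the same holds in $V$. Both lines are killed by $Z_+,Y_+,T_+$, and $h,Z_0,C,c_2$ take the same values on them.

Consider the universal $W$-module generated by a vector with these properties. It is spanned by the monomials in $Z_-,Y_-,T_-$ applied to the generator. So its top eigenspace is a line, and it has a unique simple quotient. This quotient is $V$. Hence $V$ is a subquotient of $F_\mu$, and equality of dimensions gives $V\cong F_\mu$.

Finally, $P^2=c_4$ determines the value of $P$ up to sign. Let $\phi_1,\phi_2$ be highest weight functions on $\MS$. By the Leibniz rule, the eigenvalue of $P$ on $\phi_1^a\phi_2^b$ is a polynomial in $a,b$. Its square is $(\lambda_1\lambda_2\lambda_3\lambda_4)^2$, so one sign serves for both functions.
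\end{proof}

\begin{theorem}\label{H2}
The algebras $\Diff(\PH2)$ and $\Diff(\HH2)$ are isomorphic to $W/(\delta)$, where $\delta=(c_1^2-4c_2)^2-64c_4$. Their centre is $\CC[c_1,c_2,c_3]$.
\end{theorem}

\begin{proof}
As a function of $\lambda$, the element $\delta$ is the product of the eight forms $\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4$. For $n=2$ we have $\Lambda_4=0$, and so $\lambda_1-\lambda_2-\lambda_3+\lambda_4=0$. By Theorem \ref{spec}, $\delta$ acts by zero on all functions on $\MS$. It has degree exactly $8$, so by Theorem \ref{Hn} its symbol generates the graded kernel. Hence $\delta$ generates the kernel. The centre is given by Theorem \ref{AW}.
\end{proof}

\section{Connection with the two-body problem}\label{twobody}

On our compact spaces, the two-body Hamiltonian with a central potential is expressed through radial operators and $D_0,\dots,D_6$ \cite{Sh2,Sh}. Theorem \ref{spec} and formulas (\ref{miura}), (\ref{dict}) give the matrices of $D_0,\dots,D_6$ for every $\Lambda$. Thus on each isotypic component the Schr\"odinger equation is an explicit system of
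\[
\dim F_\mu=\tfrac12(\mu_1-\mu_2+1)(\mu_2-|\mu_3|+1)(\mu_1-|\mu_3|+2)
\]
ordinary differential equations.

A common eigenfunction of $D_0,\dots,D_6$ gives a single equation. The analogous eigenfunctions on spheres were found in \cite{Sh3}. In our cases these operators generate the image of $W$, which acts irreducibly on each multiplicity space. So common eigenfunctions occur exactly when $\mu_1=\mu_2=|\mu_3|=k$ for some $k$. This means
\[
\Lambda=a_1\omega_1+a_2\omega_2\ \text{ for }F_4,\qquad \Lambda=(a,b,b,b)\ \text{or}\ (a,a,a,b)\ \text{ for }\Sp(n+1),
\]
with $a-b$ even, and with $b=0$ if $n=2$. Substituting $X_{pq}=(k+\frac{m-1}2)\delta_{pq}$ in (\ref{miura}) gives the eigenvalues
\begin{gather*}
D_0=D_3=D_6=0,\qquad D_4=D_5=-k(k+m-1),\\
D_1=D_2=\tfrac14\Bigl(\varkappa-x^2+\bigl(k+\tfrac{m-1}2\bigr)^2\Bigr).
\end{gather*}

\appendix
\section{Calculation of the relation of order eight}

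We prove Lemma \ref{gram}. Here $m=3$.

(a) Put $\Pi=\sum\varepsilon_{ijk}e_if_jY_k$. For distinct $i,j,k$ the element $J_{ij}$ commutes with $Y_k$, so $J_{ij}Y_k\equiv0$. Hence the order of the factors in $\Pi$ is immaterial, and
\[
P\equiv\pm\sum\varepsilon_{ijk}J_{1i}J_{2j}Y_k\equiv\mp\ii\Pi.
\]

Introduce Grassmann variables $\xi_i$ and write $e=\sum\xi_ie_i$, $f=\sum\xi_if_i$, $y=\sum\xi_iY_i$. Put $\iota_e=\sum e_i\,\partial/\partial\xi_i$, and define $\iota_f,\iota_y$ similarly. Then
\[
P^2\equiv-\iota_y\iota_f\iota_e(efy).
\]
Congruences may be multiplied by any element on the left and by invariant elements on the right. We have $ee=ff=0$, $ey=-ye$, $fy=-yf$ and $ef\equiv-fe$. Formulas (\ref{basic}) and (\ref{Zf}) give
\begin{gather*}
Y\cdot e=t_+,\quad Y\cdot f=t_-,\quad e\cdot Y=t_++3Y_+,\quad f\cdot Y=t_--3Y_-,\quad f\cdot e=\Theta,\\
Z_+y=yZ_++2eY_+,\qquad Z_-y=yZ_--2fY_-,\\
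Z_0y=y(Z_0-1)+fY_+-eY_-,\qquad Y_+f=fY_+-y,\\
Z_+f\equiv fZ_++e(2h-1),\qquad Z_-e\equiv eZ_--f(2h+1).
\end{gather*}
Since $\sum_jJ_{ij}Y_j\equiv2Y_i$, we also have
\[
\iota_e(fy)\equiv(\Theta_++1)y-f(e\cdot Y),\qquad \iota_f(ey)\equiv(\Theta_-+1)y-e(f\cdot Y).
\]
Moving the invariant factors to the right, we obtain
\begin{align*}
Z_+fy&=-Z_+yf\equiv fy\,Z_++ey(2h+1)-2ef\,Y_+,\\
e\,\iota_e(fy)&\equiv ey\,\Theta_+-ef(t_++2Y_+).
\end{align*}
The difference of these expressions is
\[
\iota_e(efy)\equiv fy\,Z_+-ey\,\Theta+ef\,t_+.
\]
In the same way,
\begin{align*}
\iota_f(fy)&\equiv yZ_--f(t_--Y_-),\\
\iota_f(ey)&\equiv y\Theta_-+fY_+-e(t_--2Y_-),\\
\iota_f(ef)&\equiv-Z_-e+f\Theta\equiv f\Theta_+-eZ_-.
\end{align*}
Finally, $\iota_y$ takes $y,e,f$ to $Y\cdot Y$, $t_+$, $t_-$. Collecting the terms gives $P^2\equiv(Y\cdot Y)\Gamma+\Phi$.

(b) Relation (\ref{R4}) follows from (\ref{star}), because $w_\pm\equiv0$.

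Apply (a) to the vector $w$ in $U(\so_5)$. For it $\Phi=0$ and $P=w\cdot w\neq0$ in $U(\so_5)\red\so_3$. This algebra is a domain, so $w\cdot w=\Gamma$.

Every vector satisfies
\[
[f\cdot Y,Y_+]=Y\cdot Y-\sum f_j[Y_+,Y_j].
\]
For $w$ the left side vanishes in $\cU\red\so_3$. Subtracting the identity for $w$ from that for $Y$ and using (\ref{star}), we get
\[
[f\cdot Y,Y_+]=Y\cdot Y-\Gamma-\Theta\,\Xi.
\]
Since $f\cdot Y=T_--\frac32Y_-$, the left side is $B+\frac32h\Xi$. Thus $Y\cdot Y=Q$, and $P^2=\Delta$ by (a). \qed

\end{document}
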